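# Entropy production exponents of active field theories near Ising critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical behavior of the steady-state entropy production rate (EPR) in Active Models A and B. To second order in activity, the EPR is exactly the time integral of a positive correlation function of the curl of the active force. At the Wilson–Fisher fixed point, its singular part per spacetime correlation volume diverges with exponent $\theta_\sigma=1+\nu z$, in both models and to all orders in $\epsilon=4-d$. This divergence arises at microscopic times. The contribution of times beyond the correlation time instead vanishes as $\xi^{-2\omega}$, and we calculate $\omega$ to order $\epsilon^2$ for both models. These results correct the previously reported exponents, $\theta_\sigma=0$ at the Gaussian fixed point and $\theta_\sigma=\nu\epsilon/12$ for Active Model A, and extend the analysis to interacting conserved dynamics.

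---

Self-propelled particles can separate into dense and dilute fluids without any attraction [1]. A minimal continuum description adds to a $\phi^4$ theory a chemical potential that derives from no free energy [2,3]. With conserved dynamics this gives Active Model B (AMB), and with nonconserved dynamics Active Model A (AMA). Weak activity is irrelevant under the renormalization group (RG), so both models have dynamic Ising critical points [4–6].

Caballero and Cates [6] asked whether the critical dynamics can nevertheless stay irreversible. Let $\sigma$ be the EPR per unit volume, $t$ the distance to criticality and $\xi\sim|t|^{-\nu}$ the correlation length. After discarding terms regular in $t$, they defined

$$\psi=\sigma\,\xi^{d+z}\sim|t|^{-\theta_\sigma}.\tag{1}$$

They reported $\theta_\sigma=0$ at the Gaussian fixed point, and $\theta_\sigma=\nu\epsilon/12$ for AMA at the Wilson–Fisher fixed point. They left AMB open at the latter. Paoluzzi [7] reached similar conclusions for a model with persistent noise.

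Two other lines of work bear on the question. In simulations of driven lattice models, the derivative of the EPR is singular like a specific heat [8,9]. For conserved dynamics, Zdybel [10] recently estimated the nonequilibrium correction-to-scaling exponents by a truncated functional RG.

In this Letter we obtain $\theta_\sigma$ for both models. We also isolate a positive large-scale part $\sigma_>$ of the EPR, whose exponent $\theta_>$ is defined as in (1). The results are:

| Fixed point | Ref. [6] | $\theta_\sigma$ | $\theta_>$ |
|---|---|---|---|
| Gaussian ($u=0$), AMA and AMB | $0$ | $\nu z$ | $-\nu(d-2)$ |
| Wilson–Fisher, AMA | $\nu\epsilon/12$ | $1+\nu z$ | $-1-\epsilon/12-0.092\,\epsilon^2$ |
| Wilson–Fisher, AMB | open | $1+\nu z$ | $-1+\epsilon/6-0.021\,\epsilon^2$ |

Our starting identity and the Gaussian results are exact at second order in activity. The Wilson–Fisher results use renormalized perturbation theory and the operator product expansion, and have the usual status of those methods.

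We regularize the models of [6] on a periodic hypercubic lattice of $V$ sites, with unit spacing, stiffness and noise strength:

$$\dot\phi=-M\left(\frac{\partial\mathcal F}{\partial\phi}+gN\right)+\zeta,\qquad \langle\zeta(\tau)\zeta(\tau')\rangle=2M\delta(\tau-\tau'),\tag{2}$$

$$\mathcal F=\sum_r\left[\frac a2\phi^2+\frac u4\phi^4+\frac{1+2\kappa_1\phi}{2}N\right],\qquad N=\tfrac12\nabla^2\phi^2-\phi\nabla^2\phi .\tag{3}$$

Here $\nabla^2$ is the lattice Laplacian, so $N$ is the lattice form of $(\nabla\phi)^2$. The mobility is $M=1$ for AMA and $M=-\nabla^2$ for AMB. The activity $g$ is the combination $\lambda+\kappa_1$ of [6].

Only the curl of $N$ in configuration space breaks detailed balance [11]. Evaluated on two displacements $\chi_\pm$ of the field, this curl is

$$\Omega=2\sum_r\phi\,\left(\chi_+\nabla^2\chi_--\chi_-\nabla^2\chi_+\right).\tag{4}$$

Let $\phi$ follow the passive dynamics and let $\chi_\pm$ follow its linearization, which for $\kappa_1=0$ is

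$$\dot\chi=-M(a-\nabla^2+3u\phi^2)\chi .\tag{5}$$

Averaging over noise evolves $\Omega$ into $e^{-\tau\mathcal L}\Omega$, where $\mathcal L$ is the self-adjoint, nonnegative Witten Laplacian [12]. In Sec. I of the Supplemental Material we show that, for any $a$, $\kappa_1$ and $u>0$,

$$\sigma=g^2\int_0^\infty\Phi(\tau)\,d\tau+O(g^3),\qquad \Phi(\tau)=\frac1V\langle\Omega,e^{-\tau\mathcal L}\Omega\rangle\geq0 .\tag{6}$$

The inner product is an equilibrium average. Equation (6) resolves the EPR into positive contributions from each time scale. We define its large-scale part as

$$\sigma_>=g^2\int_{\xi^z}^\infty\Phi(\tau)\,d\tau .\tag{7}$$

This is also the order-$g^2$ EPR obtained when the active force is first smoothed by the passive evolution for a time $\xi^z/2$.

Our results differ from those of [6] for two reasons.

First, that work averages over the passive measure and drops the terms odd in $\phi$. In the active steady state those terms have averages of order $g$, so they enter $\sigma$ at the same order as the terms kept. The omission shows in the term that carries the exponent $\nu\epsilon/12$, whose coefficient is $\lambda g=g^2-\kappa_1g$. No term linear in $g$ can occur, because $\sigma\ge0$ and $\sigma=0$ at $g=0$ for all $t$ and $\kappa_1$.

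Second, any rate per unit volume acquires a factor $b^{d+z}$ when lengths are rescaled by $b$. This does not imply $\sigma\sim\xi^{-(d+z)}$, because $\sigma\propto g^2$ and $g$ itself flows to zero.

From now on we set the passive irrelevant coupling $\kappa_1$ to zero and take $V\to\infty$.

We begin with the Gaussian theory, $u\to0$, where $\xi=a^{-1/2}$. Write $x_i$ and $M_i$ for the eigenvalues of $-\nabla^2$ and $M$ at wavevectors $k_i$, with $k_1+k_2+k_3=0$. Each of the three fields in (4) relaxes independently, so

$$\sigma_G(a)\equiv\int_0^\infty\Phi\,d\tau=2\int_{k_1,k_2}\frac{M_1M_2\,(x_1-x_2)^2}{(a+x_3)\,\Gamma},\qquad \Gamma=\sum_{i=1}^3M_i(a+x_i).\tag{8}$$

The integrals run over the Brillouin zone with measure $d^dk/(2\pi)^d$. The expression for $\sigma_>/g^2$ has an extra factor $e^{-\xi^z\Gamma}$. In Sec. II we prove that, for $d\geq3$,

$$\sigma_{\rm sing}\propto g^2\xi^{-d},\qquad \sigma_>\propto g^2\xi^{-(d+z)}\,\xi^{-(d-2)},\tag{9}$$

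with an additional logarithm in the first relation for even $d$. The leading singularity comes from one slow mode coupled to two microscopic ones. The large-scale part involves three slow modes. Neither has exponent zero in the sense of (1).

We turn to the Wilson–Fisher fixed point. There $\Phi$ is the spatial integral of the two-point function of two operators: the density $\mathcal O$ of $\Omega$, and its time reverse $\bar{\mathcal O}$.

The antisymmetry of (4) removes the problem of operator mixing. An antisymmetric product $\chi_+\chi_-$ vanishes unless derivatives act on it. Up to total derivatives, the only other admissible operator of equal or lower dimension occurs in Model A and is $\phi(\chi_+\dot\chi_--\chi_-\dot\chi_+)$. By (5) it is proportional to $\mathcal O$.

Hence $\mathcal O$ has a single scaling dimension, which we write as $d+\omega$. The fields $\chi_\pm$ have the dimension $(d-2+\eta)/2$ of $\phi$. Time reversal replaces each by its response field, whose dimension is larger by $z$ because of the fluctuation-dissipation theorem. Thus $\bar{\mathcal O}$ has dimension $d+\omega+2z$, and beyond microscopic times

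$$\Phi(\tau)=\xi^{-(d+2z+2\omega)}\,\hat\Phi(\tau/\xi^z),\qquad \omega=\frac d2-1+\frac32\eta+\gamma .\tag{10}$$

Here $\gamma$ is the anomalous dimension from the vertex graphs of $\mathcal O$. The two-loop calculation in Sec. III gives, up to $O(\epsilon^3)$,

$$\omega_A=1-\frac{\epsilon}{12}+\left(\frac{829}{5184}-\frac{47}{96}\ln\frac43\right)\epsilon^2,\tag{11}$$

$$\omega_B=1-\frac{\epsilon}{3}+\left(\frac{227}{3888}-\frac{\ln2}{24}-\frac{25\ln(2+\sqrt3)}{486\sqrt3}\right)\epsilon^2 .\tag{12}$$

The $\epsilon^2$ coefficients are $0.0191$ and $-0.0096$. The one-loop flow of $g$ in [6] corresponds to $\omega_A=1-\epsilon/4$. We recover exactly that value if we omit the frequency-dependent part of the one-loop divergence.

Since $\hat\Phi$ is positive, (7) and (10) give

$$\sigma_>\,\xi^{d+z}\propto g^2\xi^{-2\omega},\qquad \theta_>=-2\nu\omega<0 .\tag{13}$$

With $\nu=1/2+\epsilon/12+7\epsilon^2/162$, this yields the last column of the table.

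The full singular part is much larger than $\sigma_>$. Two $\chi$ lines must connect the insertions in $\Phi(\tau)$, which confines their separation to distances of order $\tau^{1/z}$. For $\tau\ll\xi^z$ the operator product expansion [13] therefore applies:

$$\Phi(\tau)=c_0(\tau,t)+c_1(\tau,t)\,\langle\phi^2\rangle+\dots\tag{14}$$

The coefficients are analytic in $t$. Operators odd in $\phi$ are excluded by symmetry, and those containing response fields average to zero. The omitted operators have higher dimension than $\phi^2$.

By (10), the coefficient of an operator of dimension $\Delta$ decays as $\tau^{-1-(d+z+2\omega-\Delta)/z}$. For $\phi^2$, which has $\Delta=d-1/\nu$, the time integral converges and is dominated by microscopic $\tau$. Times of order $\xi^z$ or longer add only the smaller power in (13). Consequently

$$\sigma_{\rm sing}\simeq-g^2\mathcal A\,\langle\phi^2\rangle_{\rm sing},\qquad \mathcal A=-\int_0^\infty c_1(\tau,0)\,d\tau .\tag{15}$$

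We must check that $\mathcal A\neq0$, since (9) shows that it vanishes at $u=0$. The coefficient of $\phi^2$ can be read off by adding a uniform background $\bar\phi$ to the field. This leaves $\Omega$ unchanged, shifts $a$ to $a+3u\bar\phi^2$, and creates a cubic vertex $u\bar\phi\,\phi^3$. A single cubic vertex leaves an odd number of Gaussian fields, so it first contributes at order $u^2$. Hence

$$\mathcal A=-3u\,\sigma_G'(0)+O(u^2).\tag{16}$$

The integrand of (8) decreases strictly with $a$ almost everywhere, and its derivative at $a=0$ is integrable for $d>2$. So $\mathcal A>0$ at weak coupling in both models.

Finally, $\langle\phi^2\rangle_{\rm sing}\sim|t|^{1-\alpha}=|t|^{\nu d-1}$, where $\alpha$ is the specific heat exponent. Comparison with (1) gives

$$\boxed{\theta_\sigma=1+\nu z .}\tag{17}$$

Higher orders in $u$ change $\mathcal A$ but not this relation, which therefore holds to all orders in $\epsilon$. It also holds for $d>4$ when $u>0$ and $t>0$, up to a logarithm in even $d$.

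Nor is (17) restricted to order $g^2$. At finite $g$ the EPR is still the mean of a local operator, $\sigma=-g\langle N\dot\phi\rangle$ [3]. It therefore has an expansion in scaling operators about the shifted critical point. On the critical isochore the order parameter drops out of this expansion. The energy operator then leads, with an amplitude that is nonzero for small $g$ by (16).

In three dimensions $\nu=0.630$, while $z=2.024$ for Model A and $z=4-\eta=3.964$ for Model B [14]. Then (17) predicts $\theta_\sigma\simeq2.28$ for AMA and $3.50$ for AMB. Equation (15) further predicts that $\partial\sigma/\partial t$ diverges with the exponent and the universal amplitude ratio of the Ising specific heat. This agrees with the lattice findings of [8,9]. The mechanism is the one Fisher and Langer identified for resistive anomalies [15].

Setting $\epsilon=1$ in (11) and (12), without resummation, gives $\omega_A\simeq0.94$ and $\omega_B\simeq0.66$. The truncated functional RG of [10] gives about $0.89$ for the exponent corresponding to $\omega_B$. We have not resolved this difference, but both estimates make $\theta_>$ negative.

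In conclusion, the EPR per spacetime correlation volume does diverge, as proposed in [6], and with an exponent of order one. The divergence does not show that the critical modes are irreversible. It reflects microscopic dissipation that is modulated by the critical energy density. The entropy produced on critical scales vanishes per correlation volume, with the exponents (11)–(13). We have not treated $d=2$, where activity is marginal by power counting, nor the active currents of Active Model B+.

---

# Supplemental Material

Section I derives the identity (6), Sec. II proves the Gaussian results (9), and Sec. III derives the exponents (11) and (12).

## I. Computation of the entropy production to second order in activity

For AMB we work at fixed total mass, so that $M$ is invertible in both models. Let $\varrho$ be the stationary density. The EPR of the diffusion (2) is [16]

$$V\sigma=\langle v\cdot M^{-1}v\rangle,\qquad v=-M\,(\partial\mathcal F+gN+\partial\ln\varrho).$$

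Regard $N$ as a one-form on configuration space. Define the inner product of forms by contracting indices with $M$ and averaging with $\varrho_0\propto e^{-\mathcal F}$. For two-forms it includes the usual factor $1/2$. Let $\mathrm d$ be the exterior derivative, $\delta$ its adjoint, and $\mathcal L=\mathrm d\delta+\delta\mathrm d$.

On functions, $-\mathcal L$ generates the passive dynamics. On forms, $e^{-\tau\mathcal L}$ is the noise-averaged pullback along that dynamics [12], as used in the main text. Since $u>0$ confines the field, $\mathcal L$ has discrete spectrum and $\varrho$ can be expanded in $g$.

Write $\varrho=\varrho_0[1-gU+O(g^2)]$ and $j=N-\mathrm dU$. Then $v=-gMj+O(g^2)$, and the stationarity condition $\partial\cdot(\varrho v)=0$ becomes $\delta j=0$. Therefore

$$V\sigma=g^2\|j\|^2+O(g^3),\qquad \mathrm dj=\mathrm dN=\Omega .$$

To obtain (4), differentiate $\sum_rN\chi_-$ along $\chi_+$. The result is

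$$\sum_r\left(\phi\chi_+\nabla^2\chi_--\phi\chi_-\nabla^2\chi_+-\chi_+\chi_-\nabla^2\phi\right),$$

and subtracting the same expression with $\chi_+\leftrightarrow\chi_-$ gives $\Omega$.

Because $\mathrm d$ commutes with $\mathcal L$ and $\delta\mathrm dj=\mathcal Lj$,

$$\langle\Omega,e^{-\tau\mathcal L}\Omega\rangle=\langle j,\mathcal Le^{-\tau\mathcal L}j\rangle=-\partial_\tau\langle j,e^{-\tau\mathcal L}j\rangle .$$

There are no zero modes among one-forms. Such a mode would be closed, and hence equal to some $\mathrm df$, with $f$ square integrable by the Poincaré inequality. It would also obey $\delta\mathrm df=0$, so that $\|\mathrm df\|^2=0$. Integrating over time thus gives

$$V\int_T^\infty\Phi\,d\tau=\|e^{-T\mathcal L/2}j\|^2 .$$

At $T=0$ this is (6). For $T>0$, the form $e^{-T\mathcal L/2}j$ is the divergence-free part of the smoothed force $e^{-T\mathcal L/2}N$. This justifies the interpretation of (7).

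## II. Computation of the Gaussian singularities

Put $n=M_1M_2(x_1-x_2)^2$ and $X=x_1+x_2+x_3$. Since $x_k=\sum_\mu|1-e^{ik_\mu}|^2$, the triangle inequality gives $|\sqrt{x_1}-\sqrt{x_2}|\le\sqrt{x_3}$. Hence $(x_1-x_2)^2\le2x_3X$. In both models it follows that

$$\frac n\Gamma\le{\rm const}\cdot x_3,\qquad \frac{\partial_a\Gamma}{\Gamma}\le\frac{3}{X+3a}.\tag{S1}$$

Differentiate (8) $m=\lfloor d/2\rfloor+1$ times with respect to $a$. Consider a term in which $i<m$ derivatives act on $(a+x_3)^{-1}$. By (S1) it is bounded by a multiple of $(a+x_3)^{-i}(X+3a)^{i-m}$, whose integral grows at most as $\ln^2a$.

In the remaining term, $i=m$, set $k_3=\sqrt a\,q$. As $a\to0$, cubic symmetry gives

$$\frac1a\int_{k_1}\frac n\Gamma\to c_G\,q^2,\qquad c_G=\frac1{2d}\int_k\frac{M_k|\partial_kx_k|^2}{x_k}>0 .$$

Dominated convergence applies by (S1), so

$$\partial_a^m\sigma_G\simeq2c_G(-1)^mm!\;a^{d/2-m}\int\frac{d^dq}{(2\pi)^d}\frac{q^2}{(1+q^2)^{m+1}} .$$

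The leading singularity is therefore $a^{d/2}$, multiplied by $\ln a$ for even $d$. The same bounds with one derivative show that $\sigma_G'(0)$ is finite for $d>2$.

For $\sigma_>$, rescale all momenta as $k_i=q_i/\xi$. The measure scales as $\xi^{-2d}$ and the integrand of (8) as $\xi^{2-z}$. The factor $e^{-\xi^z\Gamma}$ and (S1) again give dominated convergence, to a finite positive integral. Hence $\sigma_>\propto\xi^{-(2d+z-2)}$, as stated in (9).

## III. Computation of the anomalous dimension of the curl

We use the massless continuum theory with minimal subtraction. A factor $S_d/(2\pi)^d$ per loop is absorbed into the coupling $\bar u$, where $S_d$ is the area of the unit sphere. The standard static results are [17]

$$\bar u^*=\frac\epsilon9+\frac{17\epsilon^2}{243},\qquad \eta=\frac32\bar u^{*2}=\frac{\epsilon^2}{54}.$$

With $\Gamma_k=M_kk^2$, the response and correlation lines are

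$$G=M_ke^{-\Gamma_k\tau}\theta(\tau),\qquad C=e^{-\Gamma_k|\tau|}/k^2 .$$

The $\chi$ lines are also $G$ lines, and carry vertices $-3u\phi^2$.

### Graphs and projection

Label the insertion of $\mathcal O$ by $o$ and the interaction vertices by 1 and 2. The insertion carries the difference between the squared momenta of its $\chi_+$ and $\chi_-$ lines. In every graph, $\chi_+$ leaves $o$ along $G_{o1}$.

The one-loop graph is $-6\bar u\,G_{o1}C_{o1}$. Expanding (2) and (5) to second order in $u$ gives the following irreducible graphs, apart from vanishing tadpoles:

| Graph | Lines | Weight$/\bar u^2$ | External legs at (1; 2) |
|---|---|---|---|
| chain | $G_{o1}C_{o1}G_{12}C_{12}$ | 36 | (none; $\chi_+\phi$) |
| $P$ | $G_{o1}C_{o2}G_{12}C_{12}$ | 36 each | $(\chi_+;\phi)$ and $(\phi;\chi_+)$ |
| $Q$ | $G_{o1}G_{o2}C_{12}^2$ | 18 each | $(\chi_+;\phi)$ and $(\chi_+;\chi_-)$ |
| $R$ | $G_{o1}C_{o1}G_{o2}C_{12}$ | 36 | $(\chi_+;\chi_-\phi)$ |

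From each graph we subtract its partner with $\chi_+\leftrightarrow\chi_-$. The second $Q$ graph is its own partner. We bring it to the same form by writing its insertion as $(q_+^2-K^2)-(q_-^2-K^2)$, where $q_\pm$ are the momenta on its $\chi_\pm$ lines and $K$ is defined below.

Give the legs $\chi_+,\chi_-,\phi$ momenta $k_+,k_-,k_0$ and time dependences $e^{s_i\tau}$. The divergences are linear in the $k_i^2$ and $s_i$. In Model A the equation of motion sets $s_i=-k_i^2$. In Model B the $s_i$ are of higher dimension and can be set to zero.

The coefficient of $k_+^2-k_-^2$ is then found by evaluating each listed graph at the formal point

$$(k_+^2,k_-^2,k_0^2)=(1,-1,0).$$

For $P$ and $Q$, let $k_1,k_2$ be the momenta entering vertices 1 and 2, and put $K=k_1+k_2$. By linearity, the two assignments of legs combine into a single evaluation at

$$(k_1^2,k_2^2,K^2)=(1,1,-2)\ \text{ for }P,\qquad (2,-1,-1)\ \text{ for }Q .$$

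Each of $P,Q,R$ is an integral over an outer momentum $p$ of an inner one-loop integral. We expand to second order in external momenta and average over directions at $|p|=1$. Write the result as $c/\epsilon+b'+b$. Here $b$ comes from the finite part of the inner integral, and $b'$ comes from its pole through $1/d=1/4+\epsilon/16+\dots$.

The integral over $|p|>1$ gives a factor $1/(2\epsilon)$ for the graph and $1/\epsilon$ for its counterterm. The poles of the subtracted graph are therefore

$$\frac{c/\epsilon+b'+b}{2\epsilon}-\frac{c/\epsilon+b'}{\epsilon}=-\frac{c}{2\epsilon^2}+\frac{T}{2\epsilon},\qquad T=b-b' .$$

The subtracted chain has only a double pole. If the one-loop pole is $-\gamma_1\bar u/\epsilon$, then

$$\gamma=\gamma_1\bar u-(36T_P+18T_Q+36T_R)\,\bar u^2 .\tag{S2}$$

For an inner loop of squared total momentum $\rho$, let $y$ and $w$ be the squared momenta of its two lines. Let $\Gamma_y,\Gamma_w$ be their relaxation rates. We need

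$$B(\rho,s)=\int_q\frac{M_w}{y(\Gamma_y+\Gamma_w+s)},\qquad E(\rho,s)=\int_q\frac{1}{yw(\Gamma_y+\Gamma_w+s)},$$

$$\beta(\rho,s)=\int_q\frac{M_w(w-\rho)}{y(\Gamma_y+\Gamma_w+s)} .$$

Symmetrizing in $y$ and $w$ gives

$$B=\tfrac12B_0-\tfrac s2E,\qquad B_0=\int_q\frac1{yw}=\frac1\epsilon+\frac12-\frac12\ln\rho .\tag{S3}$$

The one-loop graph is $-6\bar u\,\beta(k_-^2,s_++s_0)$, and the chain is $36\bar u^2\beta B$.

Now perform the time integrals at $|p|=1$. With $\rho_i=(p-k_i)^2$, $S=s_1+s_2$ and $W=M_{p-K}/(1+\Gamma_{p-K}+S)$,

$$P=(1-2p\cdot K)\,W\,B(\rho_2,1+s_2),$$

$$Q=(1-2p\cdot K)\,W\,E(\rho_2,1+s_2)+(1-K^2)\,W\,E(\rho_1,1+s_1).$$

With $r=p+k_+$, $\beta(s)\equiv\beta(1,s)$ and $s_++s_-+s_0=0$,

$$R=\frac1{r^2}\left[\frac{\beta(1)}{1+\Gamma_r-s_+}+\frac{\beta(1)-\beta(\Gamma_r+s_+)}{\Gamma_r+s_+-1}\right].$$

The two terms in $Q$, and those in $R$, are the two time orderings of vertices 1 and 2.

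We expand each inner function as $F\simeq F_0+F_1\,p\cdot k+F_2k^2$, with the last term already averaged over directions.

### Model A

Put $L=\ln(4/3)$. Schwinger parameters give

$$B=\frac1{2\epsilon}+h,\qquad h(\rho,s)=-\frac12\int_{1/2}^1dv\,\{1+\ln[(1-v)(s+v\rho)]\}.$$

Expanding at $\rho=(p-k)^2$, $s=1-k^2$, and using (S3), we find

$$(h_0,h_1,h_2)=\left(\tfrac14-\tfrac34L,\ \tfrac12-L,\ \tfrac L2-\tfrac1{12}\right),$$

$$(E_0,E_1,E_2)=\left(\tfrac32L,\ 2L,\ \tfrac L2-\tfrac1{12}\right).$$

The outer factor is $2W\simeq1+p\cdot K+(p\cdot K)^2-(K^2+S)/2$. The second-order averages in $d=4$ are therefore

$$(1-2p\cdot K)WF\to\tfrac12\left[-\left(\tfrac34K^2+\tfrac S2\right)F_0-\tfrac14F_1K\cdot k_2+F_2k_2^2\right],$$

$$(1-K^2)WF\to\tfrac12\left[-\left(\tfrac54K^2+\tfrac S2\right)F_0+\tfrac14F_1K\cdot k_1+F_2k_1^2\right].$$

The $d$-dependent part of the $F_0$ term in the first line is $-K^2F_0/(2d)$. Inserting the kinematics gives

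$$c_P=\tfrac58,\qquad T_P=\left(\tfrac13-\tfrac{13}{16}L\right)-\tfrac1{32},\qquad T_Q=\tfrac{13}4L-\tfrac1{24}.$$

Next, $\beta=-\int_q(y+w+s)^{-1}-(\rho+s)B$. Its pole is $-(3\rho/8+s/4)/\epsilon$. The one-loop graph has $\rho=s=-1$, so $\gamma_1=15/4$. Dropping the term in $s$ would give $\gamma_1=9/4$, which is the value $\gamma=\epsilon/4$ of [6].

At $\rho=1$, the finite part of $\beta$ is

$$f(s)=-\tfrac{1+2s}{16}\ln\tfrac{1+2s}4-(1+s)\,h(1,s),$$

so that $f(1)=\frac{27}{16}L-\frac12$, $f''(1)=L-\frac14$ and $f'''(1)=0$. The second-order average of $R$, with all functions evaluated at $s=1$, is

$$\left(\frac7{2d}-1\right)\beta+\left(1-\frac4d\right)\beta'+\frac2d\beta''-\frac2{3d}\beta''' .$$

Thus $c_R=\frac5{64}$ and $T_R=\left(\frac{37}{128}L-\frac1{16}\right)+\frac{19}{256}$. Equation (S2) gives

$$\gamma_A=\frac{15}4\bar u-\left(\frac{675}{64}+\frac{1269}{32}L\right)\bar u^2 .$$

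Substituting $\bar u^*$ and $\eta$ in (10) yields (11).

### Model B

Now $W\simeq\frac12-(p\cdot K)^2$, and the two averages become

$$\tfrac12\left[-\tfrac12K^2F_0-\tfrac12F_1K\cdot k_2+F_2k_2^2\right],\qquad \tfrac12\left[-\tfrac32K^2F_0+F_2k_1^2\right].$$

The $F_0$ term of the first is $-K^2F_0/d$ in general dimension. The finite part of $B_0$ has coefficients $(\frac12,1,-\frac14)$. Using (S3), we find $c_P=\frac14$ and

$$36T_P=\tfrac92-9\left(E_0+\tfrac12E_1+E_2\right),\qquad 18T_Q=9\,(2E_0+E_1+E_2).$$

The coefficient $E_2$ cancels in the sum.

Let $x=p^2=1$ and $\Sigma=x^2+y^2+w^2$. The second-order average of $R$ is

$$\left(\frac5d-1\right)\beta(1)+J,\qquad J=\int_q\frac{w(w-x)}y\left(\frac{4x^3}{\Sigma^4}-\frac x{\Sigma^3}\right).$$

In four dimensions the measure is

$$\int_q=\frac1{4\pi}\int dy\,dw\,\sqrt{(x+y+w)^2-2\Sigma}.$$

An integrand that is homogeneous of degree $-4$ in $(x,y,w)$ can be projected onto the plane $x+y+w=3$. Parametrize the three variables as $1+\sqrt{1-v^2}\cos(\vartheta+2\pi i/3)$, with $i=0,1,2$. The measure becomes

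$$\frac94\int_0^1v^2dv\int\frac{d\vartheta}{2\pi},$$

which is symmetric in $x,y,w$. Here $\Sigma=\frac32(3-v^2)$. The $\vartheta$ averages of $1/y$ and $1/(xyw)$ are $1/v$ and $4/[v(3+v^2)]$.

Define $\ell=\int_0^1dv/(3-v^2)=\ln(2+\sqrt3)/(2\sqrt3)$. Then

$$E_0=\int_q\frac{x+y+w}{3xyw\,\Sigma}=6\int_0^1\frac{v\,dv}{9-v^4}=\frac{\ln2}2,$$

$$\int_q\frac{x^2}{yw\,\Sigma^2}=\int_q\frac{x^3+y^3+w^3}{3xyw\,\Sigma^2}=\frac{\ln2-\ell}2 .$$

The second integral uses $x^3+y^3+w^3=3xyw+\frac92(\Sigma-3)$ on the plane. Homogeneity of $E$ gives

$$E_1=-2\rho\,\partial_\rho E=4E_0-2(\ln2-\ell)=2\ell .$$

In $J$, the second term is odd under $x\leftrightarrow w$ and drops out. Symmetrizing the first gives

$$J=-2\int_q\frac{xw(x-w)^2(x+w)}{y\,\Sigma^4}=-\frac23\int_0^1\frac{v^2(14-27v+21v^2-9v^3+v^4)}{(3-v^2)^4}\,dv=-\frac1{216}-\frac\ell{54}.$$

It remains to find $\beta(1)$. Partial fractions, with $\int_q(y\Sigma)^{-1}=E_0$ by symmetry, give

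$$\beta(1)=-\int_q\frac y\Sigma-E_0-B(1,1).$$

In the first term, measure $q$ from the midpoint of $p$ and put $m=q^2+\frac14$. The four-dimensional angular integral leaves

$$\frac12\int_{1/4}dm\;m\left[\frac{m+1/2}{\sqrt{m^2+1/2}}-1\right].$$

The large-$q$ tail of $y/\Sigma$ is $\frac1{2q^2}-\frac12\left(\frac14+\frac1d\right)q^{-4}$, and must be integrated in $d$ dimensions. Together these give $\int_qy/\Sigma=-\frac1{4\epsilon}-\frac18(1+\ln2)$, and hence

$$\beta(1)=-\frac1{4\epsilon}-\frac{1+\ln2}8 .$$

The pole of $\beta(\rho,s)$ is $-\rho/(4\epsilon)$, so $\gamma_1=3/2$. Also $c_R=-\frac1{16}$ and $T_R=-\frac{1+\ln2}{32}+J+\frac5{64}$. Equation (S2) gives

$$\gamma_B=\frac32\bar u-\left(\frac{289}{48}+\frac{27}8\ln2+\frac{25}3\ell\right)\bar u^2,$$

which yields (12).

### Checks

1. Renormalizability requires the double poles to sum to $-\gamma_1(\gamma_1+9)/2$. The chain, $P$ and $R$ give $-\frac{45}4-18\left(\frac58+\frac5{64}\right)=-\frac{765}{32}$ in Model A. They give $-\frac92-18\left(\frac14-\frac1{16}\right)=-\frac{63}8$ in Model B. Both are the required values.

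2. With a constant insertion, the two-leg graphs renormalize $\phi\chi$, which is the variation of $\phi^2/2$. Their two-loop sum is $36h_0+18E_0=9$ in both models, where $h_0=\frac14-\frac12E_0$. This reproduces the known vertex contribution $3\bar u-9\bar u^2$ to the dimension of $\phi^2$.

3. In Model A, the on-shell self-energy gives $z-2=18E_2\bar u^{*2}=(6L-1)\eta$, the known result [18].
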